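\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\Large\bfseries Exponential integrability, exit times and escape rate of symmetric diffusions under volume growth alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Thalmaier and Thompson obtained exponential integrability, concentration inequalities and exit time estimates for diffusions on certain sub-Riemannian and metric measure spaces from a pointwise bound on the Laplacian of the distance. We show that the volume growth implied by such a bound already gives the same exponents, at all times, for any strongly local regular Dirichlet form. This follows from a comparison theorem which identifies, for a general volume profile, the smallest possible mean exit time and the best exponent in the exit probability. As an application, we determine the optimal almost sure escape rate, with its exact constant, and remove the iterated logarithm from a theorem of Hsu and Qin.
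\end{abstract}

\section*{Introduction}

Let $X$ be a diffusion with generator $\frac12\Delta$, symmetric with respect to a measure $m$. Let $r$ be the distance to a fixed point and $r_t^*$ the maximum of $r(X)$ up to time $t$. The usual way to control $r^*_t$ is to bound the drift of $r(X)$. Following \cite{Thompson}, Thalmaier and Thompson \cite{TT} started from an inequality of the form
\begin{equation}\label{eq:lap}
\tfrac12\Delta r^2\le \nu+\lambda r^2,
\end{equation}
on sub-Riemannian limits of totally geodesic Riemannian foliations and on $\mathrm{RCD}^*(K,N)$ spaces. Set $\Lambda(t):=(e^{\lambda t}-1)/\lambda t$. Using an It\^o formula for the distance they proved, for $\lambda\ge0$, explicit estimates which give
\begin{equation}\label{eq:TT}
\limsup_{R\to\infty}\frac1{R^2}\log\PP^x\{r_t^*\ge R\}\le-\frac1{2t\Lambda(t)},\qquad
\E^x\big[e^{\frac\theta2 (r^*_t)^2}\big]<\infty\quad\text{if }\theta t\Lambda(t)<1,
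\end{equation}
and they asked for a single framework containing their different settings. There are now pathwise comparison theorems for the radial process in these settings \cite{BGKNT,KK} and a version for evolving manifolds \cite{Baumgarth}. All of these need a pointwise bound such as \eqref{eq:lap}. Integration of \eqref{eq:lap} shows that the volume $V(s):=m\{r<s\}$ satisfies
\begin{equation}\label{eq:gaussvol}
V(s)\le e^{(\lambda/2+o(1))s^2}.
\end{equation}
In this article we prove that \eqref{eq:gaussvol} by itself implies \eqref{eq:TT}.

Earlier estimates based on volume do not reach this conclusion. Takeda's inequality \cite{Takeda}, as sharpened by Grigor'yan \cite{Gri94,Gri99}, bounds the exit probability by $\sqrt{V(R)}\,e^{-R^2/2t}$, up to polynomial factors. This settles the case $\lambda=0$, but for $\lambda>0$ it gives only the exponent $\frac1{2t}-\frac\lambda4$, and so no decay once $t\ge2/\lambda$. The closest precedent for our results is the work of Vir\'ag \cite{Virag}. He bounded the Laplace transform of a hitting time on a weighted graph by that of a walk with constant bias, determined by the weight of the target set, and deduced bounds on the escape rate under polynomial and exponential growth. Under \eqref{eq:gaussvol}, comparison with a constant drift gives no decay once $t\ge 4/\lambda$. One has to use the volumes of all the intermediate balls together.

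Firstly, in Section \ref{sec:dir}, we do this for a strongly local regular Dirichlet form. Let $r$ now be the distance to a set $A$, start $X$ from the normalized measure on $A$ and let $\tau_R$ be the first time at which $r(X)=R$. Suppose $V\le m(A)e^{v}$ and let $2b_R$ be the slope of the greatest convex minorant of $v$ on $[0,R]$. Our main result, Theorem \ref{th:comp}, states that
\[
\E^A\big[e^{-\alpha\tau_R}\big]\le\exp\left(-\int_0^R\Big(\sqrt{b_R^2+2\alpha}-b_R\Big)ds\right),\qquad
\E^A[\tau_R]\ge T(R):=\int_0^R\frac{ds}{b_R}.
\]
By Theorem \ref{th:sharp} the second bound is attained, and the first is attained up to a factor $1+\sqrt\alpha/b_R(0)$. If $V(s)\le\kappa\, m(A)e^{\lambda s^2/2}$ with $\lambda\ge0$, then Theorem \ref{th:exit} gives
\[
\PP^A\{r_t^*\ge R\}\le\sqrt\kappa\,\exp\left(-\frac{R^2}{2t\Lambda(t)}\right),\qquad
\E^A\big[e^{\frac\theta2(r_t^*)^2}\big]\le\frac{\sqrt\kappa}{1-\theta t\Lambda(t)}
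\]
for all $t,R>0$ and $0\le\theta t\Lambda(t)<1$. Theorem \ref{th:conc} gives the best concentration exponent for each real $\lambda$. It equals $1/(2t\Lambda(t))$ for $\lambda\ge0$ and has a different form for $\lambda<0$.

The comparison theorem also determines the escape rate. After work of Grigor'yan, Kelbert and Hsu \cite{Gri99,GK,GH}, Hsu and Qin \cite{HQ} proved on complete manifolds that $r(X_t)\le C\phi^{-1}(Ct)$ for large $t$, where $\phi(R)=\int_6^R s\,ds/(\log V(s)+\log\log s)$. Ouyang \cite{Ouyang} extended this to Dirichlet forms. In \cite[Remark 1.1]{HQ} it is expected that volume alone cannot give a rate below $\sqrt{t\log\log t}$. Theorem \ref{th:escape} states that
\[
\liminf_{R\to\infty}\frac{\tau_R}{T(R)}\ge1\quad\text{almost surely}
\]
whenever $T(R)\to\infty$, and that equality occurs in an example for each such unbounded $v$. In particular the term $\log\log s$ is not needed. The recent papers \cite{GHHS,DHLZ} replace volume by capacity in the test for non-explosion, but are not concerned with rates.

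Secondly, in Section \ref{sec:geo}, we pass to a fixed starting point. We obtain \eqref{eq:TT} at every point of every complete sub-Riemannian manifold satisfying \eqref{eq:gaussvol}, with no foliation, curvature bound or It\^o formula. At the base point we also recover the polynomial prefactor of \cite{TT}. Unlike the constants of \cite{TT}, however, our multiplicative constants for a fixed starting point depend on the local geometry. Symmetry is used throughout, so the non-gradient drifts allowed in \cite{Thompson} are not covered.

\section{Dirichlet spaces}\label{sec:dir}

Let $M$ be a locally compact separable metric space, $m$ a Radon measure of full support and $(\cE,\cF)$ a strongly local regular Dirichlet form on $L^2(M,m)$. We normalize the energy measures by $\cE(f,g)=\frac12\int d\Gamma(f,g)$ and write $\Gamma(f):=\Gamma(f,f)$. The associated diffusion $X$ has continuous paths and is not killed inside $M$. Its resolvent is denoted by $G_\alpha$. For these notions and the chain rule, see \cite[Chapters 3 and 4]{FOT}.

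Fix a continuous function $r:M\to[0,\infty)$ with compact sublevel sets such that
\[
r\in\cF_{\mathrm{loc}},\qquad \Gamma(r)\le m.
\]
The intrinsic distance to a compact set is an example, provided this distance is complete and induces the topology \cite{Sturm94}. For $a\ge0$ the function $(r-a)^+$ has the same properties as $r$. Set
\[
A:=\{r=0\},\qquad V(s):=m\{r<s\},\qquad \tau_R:=\inf\{t\ge0:r(X_t)\ge R\},\qquad r_t^*:=\sup_{t'\le t}r(X_{t'}),
\]
with $r_t^*=\infty$ after explosion. If $m(A)>0$ we write $\PP^A:=m(A)^{-1}\int_A\PP^x\,dm(x)$.

\subsection{Test functions}

Fix $\alpha,R>0$ and a bounded Borel function $W\ge\alpha$, and define
\[
h(x):=\E^x\big[e^{-\alpha\tau_R}\big],\qquad h_W(x):=\E^x\Big[\exp\Big(-\int_0^{\tau_R}W(X_t)\,dt\Big)\Big].
\]
Let $G^D_\alpha$ and $\cF_D$ be the resolvent and form domain of the process killed on leaving $D:=\{r<R\}$. By the Markov property,
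\begin{equation}\label{eq:res}
1-h=\alpha G_\alpha^D1,\qquad h=h_W+G^D_\alpha\big((W-\alpha)h_W\big).
\end{equation}
Hence $1-h_W$ is a quasi-continuous element of $\cF_D$, and
\begin{equation}\label{eq:weak}
\cE(h_W,\varphi)+\int Wh_W\varphi\,dm=0\qquad\text{for all }\varphi\in\cF_D.
\end{equation}
The next lemma takes the place of the It\^o formula. Subscripts $u$ and $s$ denote partial derivatives.

\begin{lemma}\label{lem:test}
Let $\Psi(u,s)$ and $w(u,s)$ be non-negative functions on $[0,1]\times[0,\infty)$. Suppose that $\Psi$ is Lipschitz and vanishes for $s\ge R$, and that $w$ is bounded and Borel with $w(u',s')\to w(u,s)$ as $u'\to u$, $s'\downarrow s$. If
\begin{equation}\label{eq:cone}
\Psi_u\ge0,\qquad \Psi_s^2\le8w\Psi_u
\end{equation}
almost everywhere, then
\[
\int Wh_W\,\Psi(h_W,r)\,dm\le\int_{\{0<r<R\}}w(h_W,r)\,dm.
\]
\end{lemma}

\begin{proof}
Suppose first that $\Psi$ and $w$ are smooth and that $\Psi$ vanishes for $s\ge R'$, where $R'<R$. Then $\varphi:=\Psi(h_W,r)$ belongs to $\cF_D$. By \eqref{eq:cone} the quadratic form $\Psi_u\xi^2+\Psi_s\xi\eta+2w\eta^2$ is non-negative, so the chain rule gives
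\[
2\cE(h_W,\varphi)=\int_D\Psi_u\,d\Gamma(h_W)+\int_D\Psi_s\,d\Gamma(h_W,r)\ge-2\int_Dw\,d\Gamma(r).
\]
The measure $\Gamma(r)$ is at most $m$ and does not charge the level set $\{r=0\}$. The claim therefore follows from \eqref{eq:weak}.

In general, average $\Psi((1-\epsilon)u+\epsilon\xi,s+\epsilon\eta)$ and $(1-\epsilon)^{-1}w((1-\epsilon)u+\epsilon\xi,s+\epsilon\eta)$ over $(\xi,\eta)$, against a smooth probability density with compact support in $(0,1)^2$. The averages are of the type just considered, and they satisfy \eqref{eq:cone} by the Cauchy--Schwarz inequality. As $\epsilon\downarrow0$ they converge boundedly, at every point, to $\Psi$ and $w$.
\end{proof}

\subsection{Comparison theorem}

A Brownian motion with constant drift $b\ge0$ first travels a distance $R$ to the right at a time whose Laplace transform is $e^{-R\Phi}$, where
\[
\sigma:=\sqrt{b^2+2\alpha},\qquad\Phi:=\sigma-b=\frac{2\alpha}{\sigma+b}.
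\]
To this drift we attach the exponent $q:=1+2\alpha/\Phi^2\ge2$. It increases with $b$ and satisfies
\begin{equation}\label{eq:alg}
q\Phi=2\sigma,\qquad 2b+q\Phi=\sqrt{8\alpha(q-1)}.
\end{equation}
Testing \eqref{eq:weak} with $h^{q-1}$ times a cut-off, for a fixed $q$, is the classical Caccioppoli argument \cite{Yau,Sturm94}. We let $q$ vary with the radius, somewhat as it varies with time in Gross's proof of hypercontractivity \cite{Gross}. The volume then enters only at those radii where $q$ increases.

\begin{proposition}\label{prop:key}
Let $U$ be continuous, convex and non-decreasing on $[0,R]$, with right derivative $2b$. Define $\sigma,\Phi,q$ on $[0,R)$ from $b$ as above and set $S(s):=\int_s^R\Phi$. Let $0\le a<R$ and let $\Sigma$ consist of $R$ and those points of $(a,R)$ near which $U$ is not affine. Then
\[
\int_Bh^{q(a)}dm\le e^{-q(a)S(a)}\,\sup_{s\in\Sigma}\,e^{U(a)-U(s)}\,m\big(B\cup\{a<r<s\}\big)
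\]
for every Borel set $B\subset\{r\le a\}$.
\end{proposition}

\begin{proof}
Replacing $r$ by $(r-a)^+$, we may assume $a=0$. Let $\mu$ be the measure on $(0,R]$ with $\mu(s,R]=1/q(s)$ for $0\le s<R$. It is carried by $\Sigma$. For $0<u\le1$ and $0\le s<R$ define
\[
g(u,s):=\frac{e^{-U(s)}}{q(s)}\big(ue^{S(s)}\big)^{q(s)},\qquad\chi(s):=\int_{(s,R]}e^{-U}d\mu,\qquad\psi(u,s):=\frac{g(u,s)-\chi(s)}u.
\]
Then
\begin{equation}\label{eq:psiu}
\psi_u=\frac{(q-1)g+\chi}{u^2}\ge\frac{(q-1)g}{u^2}.
\end{equation}
Integrating by parts in the definition of $\chi$, we find
\begin{equation}\label{eq:boxcox}
u\psi=e^{-U}\,\frac{(ue^S)^q-1}q+\int_s^R\frac{2be^{-U}}q.
\end{equation}
For each $y>0$ the quotient $(y^q-1)/q$ is non-decreasing in $q$, and $q$ is non-decreasing and right-continuous in $s$. So $\psi(u,\cdot)$ is right-continuous and jumps only upwards. For the same reason, its lower right Dini derivative $D_+\psi$ is at least the right derivative computed from \eqref{eq:boxcox} with $q$ held fixed in the first term. By \eqref{eq:alg} this gives
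\begin{equation}\label{eq:psis}
D_+\psi\ge-(2b+q\Phi)\frac gu=-\sqrt{8\alpha(q-1)}\,\frac gu.
\end{equation}
There is no corresponding upper bound, so we pass to the monotone envelope
\[
\Psi(u,s):=\sup_{s\le s'<R}\psi(u,s')^+,
\]
setting $\Psi=0$ for $u=0$, and $\Psi=\chi=0$ for $s\ge R$.

We check that $\Psi$ is Lipschitz. Since $\Phi$ is non-increasing and $U$ is convex,
\[
q(s)S(s)\le2\sigma(s)(R-s)\le U(R)-U(s)+2\sqrt{2\alpha}\,(R-s).
\]
The right-hand side is bounded and tends to $0$ as $s\uparrow R$. Hence $qg\le Cu^2$ and, by \eqref{eq:boxcox}, $\psi(u,s)\le\psi(1,s)\to0$ as $s\uparrow R$. Where $\psi>0$ we have $\chi<g$, so that $\psi\le Cu$ and $0\le\psi_u\le C$. Thus $\Psi$ is Lipschitz and non-decreasing in $u$. Since $2b\le q\Phi$ and $\Phi\le\sqrt{2\alpha}$, inequality \eqref{eq:psis} gives $D_+\psi\ge-C'$. Therefore $\psi+C's$ is non-decreasing in $s$, and it follows that $\Psi$ is Lipschitz in $s$ on $[0,\infty)$.

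Now let $(u,s)$ be an interior point at which $\Psi$ is differentiable and $\Psi_s\neq0$. Then $\Psi(u,s')<\Psi(u,s)$ for all $s'>s$, so $\Psi(u,s)=\psi(u,s)$ by right-continuity. As $\Psi\ge\psi$, at this point $\Psi_u=\psi_u$ and $D_+\psi\le\Psi_s<0$. From \eqref{eq:psiu} and \eqref{eq:psis} we obtain
\[
\Psi_s^2\le8\alpha(q-1)\frac{g^2}{u^2}\le8\alpha g\,\Psi_u=8\alpha(u\Psi+\chi)\Psi_u.
\]
So Lemma \ref{lem:test} applies with $W=\alpha$ and $w=\alpha(u\Psi+\chi)$. After cancellation it reads
\[
\int_Ah\,\Psi(h,0)\,dm\le\int_{\{0<r<R\}}\chi(r)\,dm.
\]
Since $u\Psi(u,0)\ge g(u,0)-\chi(0)$, Fubini's theorem gives
\[
\frac{e^{q(0)S(0)-U(0)}}{q(0)}\int_Bh^{q(0)}dm\le\int_{B\cup\{0<r<R\}}\chi(r)\,dm=\int_\Sigma e^{-U(s)}m\big(B\cup\{0<r<s\}\big)\,d\mu(s).
\]
The total mass of $\mu$ is $1/q(0)$, which completes the proof.
\end{proof}

By a \emph{profile} we mean a non-decreasing, left-continuous function $v:[0,\infty)\to[0,\infty)$ with $v(0)=0$. Let $U_R$ be the greatest convex minorant of $v$ on $[0,R]$ and $2b_R$ its right derivative. Since $v$ is lower semicontinuous, $U_R$ is continuous, and it agrees with $v$ at $0$, at $R$ and at every point near which it is not affine. With $\sigma$ and $\Phi$ formed from $b_R$, define
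\[
L(\alpha):=\int_0^R\Phi\,ds,\qquad T(R):=\int_0^R\frac{ds}{b_R},\qquad I(R,t):=\sup_{\alpha>0}\big(L(\alpha)-\alpha t\big).
\]
The function $L$ is concave, with $L(0+)=0$ and $L'(0+)=T(R)$. So $I(R,t)=0$ for $t\ge T(R)$, while for $0<t<T(R)$ the supremum is attained at a unique $\alpha$, for which
\begin{equation}\label{eq:legendre}
t=L'(\alpha)=\int_0^R\frac{ds}\sigma,\qquad I(R,t)=J(\alpha):=L(\alpha)-\alpha L'(\alpha)=\int_0^R\frac{\Phi^2}{2\sigma}\,ds.
\end{equation}

\begin{theorem}\label{th:comp}
Suppose $m(A)>0$ and $V(s)\le\kappa\,m(A)e^{v(s)}$ for $0<s\le R$, where $v$ is a profile and $\kappa\ge1$. Then
\[
\E^A\big[e^{-\alpha\tau_R}\big]\le\sqrt\kappa\,e^{-L(\alpha)},\qquad\PP^A\{\tau_R\le t\}\le\sqrt\kappa\,e^{-I(R,t)}
\]
for all $\alpha,t>0$. If $\kappa=1$ then also $\E^A[\tau_R]\ge T(R)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:key} with $U=U_R$, $a=0$ and $B=A$. Since $U_R=v$ on $\Sigma$, the supremum is at most $\kappa\,m(A)$. H\"older's inequality gives $\E^A[e^{-\alpha\tau_R}]\le\kappa^{1/q(0)}e^{-L(\alpha)}$, and $q(0)\ge2$. The second bound follows by Markov's inequality. If $\kappa=1$ then Jensen's inequality gives $\E^A[\tau_R]\ge L(\alpha)/\alpha$, and we let $\alpha\downarrow0$.
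\end{proof}

\subsection{Model spaces}

Let $U$ be locally absolutely continuous on $[0,\infty)$, with $U(0)=0$ and with $U'$ locally bounded below by positive constants. The \emph{model} of $U$ is the half-line, with $r(s)=s$ and
\[
m=\delta_0+U'e^Uds,\qquad\cE(f,f)=\frac12\int_0^\infty(f')^2\,U'e^Uds.
\]
Here $m(A)=1$ and $V=e^U$. The mean exit time $f$ solves $V'f'=-2V$ with $f(R)=0$, so
\begin{equation}\label{eq:modelmean}
\E^0[\tau_R]=\int_0^R\frac{2\,ds}{U'}.
\end{equation}
A single model shows that all three bounds of Theorem \ref{th:comp} are sharp.

\begin{theorem}\label{th:sharp}
Suppose $b_0:=b_R(0)>0$ and consider a model with $U=U_R$ on $[0,R]$. It satisfies the hypothesis of Theorem \ref{th:comp} with $\kappa=1$, and
\[
\E^0[\tau_R]=T(R),\qquad\E^0\big[e^{-\alpha\tau_R}\big]\ge\frac{e^{-L(\alpha)}}{1+\sqrt\alpha/b_0}.
\]
Moreover, if $I:=I(R,t)$ and $H:=\log(2+2R/(tb_0))$ satisfy $I\ge16H$, then
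\[
\PP^0\{\tau_R\le t\}\ge\exp\big(-I-33\sqrt{IH}\big).
\]
\end{theorem}

\begin{proof}
The first identity is \eqref{eq:modelmean}. Write $b=b_R$. Equation \eqref{eq:weak} says that $V'h'(s)=2\alpha\int_{[0,s]}h\,dm$. Set
\[
y(s):=\frac{e^{-U(s)}}{h(s)}\int_{[0,s]}h\,dm,\qquad y_*:=\frac{b\Phi}\alpha=\frac{2b}{\sigma+b}.
\]
Then $y(0)=1$, $h'/h=\alpha y/b$ and
\[
y'=2b(1-y)-\frac\alpha by^2=-\Big(\frac{h'}h-\Phi\Big)\Big(y+y_*+\frac{2b^2}\alpha\Big).
\]
The function $y_*$ is non-decreasing, and $y$ decreases wherever $y>y_*$. So the set $\{h'/h>\Phi\}=\{y>y_*\}$ is an interval starting at $0$. On it we have $h'/h-\Phi\le-y'/y$ and $y\ge y_*(0)$. Since $h(R)=1$, it follows that
\[
-\log h(0)-L(\alpha)=\int_0^R\Big(\frac{h'}h-\Phi\Big)ds\le\log\frac1{y_*(0)}\le\log\Big(1+\frac{\sqrt\alpha}{b_0}\Big).
\]

For the last claim choose $\alpha$ as in \eqref{eq:legendre}, so that $\sqrt{2\alpha}\le R/t$. Set $\delta:=4\sqrt{H/I}\le1$ and $\alpha_j:=(1+j\delta)\alpha$. The inequalities $\alpha/\sigma\le\Phi\le2\alpha/\sigma$, which hold for all values of the parameter, show that
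\[
\tfrac12J(z)\le zJ'(z)=-z^2L''(z)\le2J(z)\qquad(z>0).
\]
Hence $J(\alpha_2)\le(1+2\delta)^2I$. Also $-L''\ge I/(8\alpha^2)$ on $[\alpha,\alpha_1]$, and so $L(\alpha)+\delta\alpha t-L(\alpha_1)\ge\delta^2I/16=H$. By Theorem \ref{th:comp} and the bound just proved,
\[
\E^0\big[e^{-\alpha_1\tau_R};\tau_R>t\big]\le e^{-\delta\alpha t-L(\alpha)}\le e^{-H-L(\alpha_1)},\qquad\E^0\big[e^{-\alpha_1\tau_R}\big]\ge2e^{-H-L(\alpha_1)}.
\]
Subtracting, and using H\"older's inequality and Theorem \ref{th:comp} once more, we obtain
\[
e^{-H-L(\alpha_1)}\le\E^0\big[e^{-\alpha_1\tau_R};\tau_R\le t\big]\le\PP^0\{\tau_R\le t\}^{1-\alpha_1/\alpha_2}\,e^{-L(\alpha_2)\alpha_1/\alpha_2}.
\]
By concavity $L(\alpha_1)-\frac{\alpha_1}{\alpha_2}L(\alpha_2)\le(1-\frac{\alpha_1}{\alpha_2})J(\alpha_2)$, and $1-\frac{\alpha_1}{\alpha_2}\ge\delta/3$. Therefore
\[
-\log\PP^0\{\tau_R\le t\}\le J(\alpha_2)+3H/\delta\le I+8\delta I+3H/\delta\le I+33\sqrt{IH}.\qedhere
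\]
\end{proof}

\subsection{Exit time and exponential estimates}

On the real line with $m=e^{\lambda x^2/2}dx$ the diffusion solves $dX=dB+\frac\lambda2X\,dt$, so $X_t$ is Gaussian with mean $xe^{\lambda t/2}$ and variance $t\Lambda(t)$. The same variance appears on any space with this volume growth. For $\beta,\lambda\ge0$ set
\[
\ell(t):=\beta\,\frac{e^{\lambda t/2}-1}\lambda,
\]
with the convention that $\Lambda(t)=1$ and $\ell(t)=\beta t/2$ when $\lambda=0$.

\begin{theorem}\label{th:exit}
Suppose $m(A)>0$ and $V(s)\le\kappa\,m(A)e^{\beta s+\lambda s^2/2}$ for $0<s\le R$, where $\kappa\ge1$ and $\beta,\lambda\ge0$. Then
\[
\PP^A\{r_t^*\ge R\}\le\sqrt\kappa\,\exp\left(-\frac{\big((R-\ell(t))^+\big)^2}{2t\Lambda(t)}\right)
\]
for all $t>0$. If the volume bound holds for all $s>0$, then for $0\le\theta t\Lambda(t)<1$ we have
\[
\E^A\Big[\exp\Big(\frac\theta2\big((r_t^*-\ell(t))^+\big)^2\Big)\Big]\le\frac{\sqrt\kappa}{1-\theta t\Lambda(t)}.
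\]
\end{theorem}

\begin{proof}
The profile $v(s)=\beta s+\lambda s^2/2$ is convex, so $2b_R(s)=\beta+\lambda s$. We claim that
\begin{equation}\label{eq:Igauss}
I(R,t)=\frac{\big((R-\ell(t))^+\big)^2}{2t\Lambda(t)}.
\end{equation}
The conditions $t<T(R)$ and $R>\ell(t)$ are equivalent, so we may assume that they hold and use \eqref{eq:legendre}. If $\lambda=0$ then $\sigma=R/t$ and the claim is immediate. If $\lambda>0$, substitute $b_R=\sqrt{2\alpha}\sinh z$, with $z$ running from $z_0$ to $z_1$. Then $\Phi=\sqrt{2\alpha}\,e^{-z}$ and $ds=2\sigma\,dz/\lambda$. Thus $z_1-z_0=\lambda t/2$ and
\begin{align*}
I(R,t)&=\frac\alpha\lambda\,e^{-2z_1}(e^{\lambda t}-1),\\
\lambda(R-\ell(t))&=2\sqrt{2\alpha}\,\big(\sinh z_1-e^{\lambda t/2}\sinh z_0\big)=\sqrt{2\alpha}\,e^{-z_1}(e^{\lambda t}-1).
\end{align*}
This proves \eqref{eq:Igauss}, and Theorem \ref{th:comp} gives the first estimate. If it holds for all $R$, then $Y:=((r_t^*-\ell(t))^+)^2/(2t\Lambda(t))$ satisfies $\PP^A\{Y\ge y\}\le\sqrt\kappa\,e^{-y}$. The second estimate follows by integration.
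\end{proof}

\subsection{Concentration inequality}

To allow $\lambda$ to be negative we state the hypothesis in terms of shells:
\begin{equation}\label{eq:shell}
\limsup_{s\to\infty}\frac1{s^2}\log m\{s-1\le r<s\}\le\frac\lambda2.
\end{equation}
For $\lambda\ge0$ this is the same as \eqref{eq:gaussvol}. Define
\[
c_\lambda(t):=\frac1{2t\Lambda(t)}\quad\text{if }\lambda\ge0,\qquad
c_\lambda(t):=\frac{(1+|\lambda|\bar t/4)^2}{2\bar t}\quad\text{if }\lambda<0,\text{ where }\bar t:=t\wedge\frac4{|\lambda|}.
\]

\begin{theorem}\label{th:conc}
Suppose \eqref{eq:shell} holds for some $\lambda\in\R$. Then for $m$-almost every $x$, all $t>0$ and all $\theta<2c_\lambda(t)$,
\[
\E^x\big[e^{\frac\theta2(r_t^*)^2}\big]<\infty,\qquad\limsup_{R\to\infty}\frac1{R^2}\log\PP^x\{r_t^*\ge R\}\le-c_\lambda(t).
\]
For each $\lambda$ there is a diffusion on $\R$ satisfying \eqref{eq:shell} for which the last inequality is an equality for all $x$ and $t$.
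\end{theorem}

\begin{proof}
We show that, given $a,t>0$ and $c<c_\lambda(t)$, for each large $R$ there exists $\alpha>0$ with
\begin{equation}\label{eq:L1}
e^{\alpha t}\int_{\{r\le a\}}h\,dm\le e^{-cR^2}.
\end{equation}
Since $\PP^x\{r_t^*\ge R\}\le e^{\alpha t}h(x)$, the exponential moment is then integrable over $\{r\le a\}$ for $\theta<2c$, and so finite almost everywhere. By monotonicity it is enough to consider rational $a,t,\theta$. Markov's inequality then gives the bound on the upper limit.

Condition \eqref{eq:shell} is unchanged if $r$ is replaced by $(r-a)^+$, so it suffices to prove \eqref{eq:L1} with $A$ in place of $\{r\le a\}$. For $\lambda\ge0$ this follows from Theorem \ref{th:comp} and \eqref{eq:Igauss}, with $v(s)=\lambda's^2/2$ and $\lambda'$ slightly larger than $\lambda$. For $\lambda<0$ take a constant $q>1$ and set $k:=\sqrt{8\alpha(q-1)}$. Let $\eta(s):=e^{-ks}$ for $s\le R-1$ and $\eta(s):=e^{-k(R-1)}((R-s)^+)^2$ otherwise. Apply Lemma \ref{lem:test} with $W=\alpha$ and
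\[
\Psi=(u+\delta)^{q-1}\eta,\qquad w=\alpha(u+\delta)^q\big(\eta\one_{[0,R-1)}+4k^{-2}e^{-k(R-1)}\one_{[R-1,R)}\big).
\]
Letting $\delta\downarrow0$ we find
\[
\int_Ah^q\,dm\le4k^{-2}e^{-k(R-1)}\,m\{R-1\le r<R\}.
\]
With $\vartheta:=1/q$ and $\alpha:=2\vartheta(1-\vartheta)R^2/t^2$, H\"older's inequality yields \eqref{eq:L1} for every $c<2\vartheta(1-\vartheta)/t+|\lambda|\vartheta/2$. The supremum of this expression over $0<\vartheta<1$ is $c_\lambda(t)$.

For $\lambda\ge0$, equality holds for the Gaussian process preceding Theorem \ref{th:exit}. For $\lambda<0$, let $U$ be the piecewise linear interpolation of $\lambda s^2/2$ at $0$ and the points $R_n:=n!$. Consider the diffusion on $\R$ with $m=e^{U(|x|)}dx$ and $d\Gamma(f)=(f')^2dm$. By concavity $U(s)\le\lambda s^2/2$, so \eqref{eq:shell} holds with $r(x)=|x|$. On $(-R_n,R_n)$ the drift is at least $-d_n$, where $d_n:=|\lambda|(R_n+R_{n-1})/4$. Hence
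\[
\PP^x\{r_t^*\ge R_n\}\ge\PP\{x+B_{\bar t}\ge R_n+d_n\bar t\,\}=e^{-(c_\lambda(t)+o(1))R_n^2}.\qedhere
\]
\end{proof}

For $\lambda<0$ and $t\ge4/|\lambda|$ we have $c_\lambda(t)=|\lambda|/2<1/(2t\Lambda(t))$. So $\lambda\ge0$ is exactly the range in which volume alone implies \eqref{eq:TT} for all $t$.

\subsection{Escape rate}

In this subsection $v$ is a profile with $v\ge1$ on $(0,\infty)$, so that $b_R(0)>0$. By Theorems \ref{th:comp} and \ref{th:sharp}, $T(R)$ is the minimum of \eqref{eq:modelmean} over models with $U\le v$ on $[0,R]$. Restricting $U_{R'}$ and dilating $U_R$, we see that $T(R)<T(R')\le(R'/R)^2T(R)$ for $R<R'$. Thus $T$ is continuous and increasing.

If $v$ grows very slowly then the bounds of Theorem \ref{th:comp} are not summable over the scales. To deal with this we need an estimate which, at each scale, involves only the corresponding shell.

\begin{lemma}\label{lem:shell}
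Let $0<2\rho\le R$, $0<\delta\le1$ and $Z:=\{\rho\le r<2\rho\}$. Then for every Borel set $K\subset\{r\le\rho\}$,
\[
\int_Kh\,dm\le\frac{\log^2(3/\delta^2)}{8\alpha\rho^2}\left(5\delta\,m(Z)+\int_Zh\,\alpha G_\alpha\one_K\,dm\right).
\]
\end{lemma}

\begin{proof}
Set $k:=\rho^{-1}\log(3/\delta^2)$, $\gamma:=k^2/8$, $W:=\alpha+\gamma\one_Z$ and
\[
\Psi(u,s):=1\wedge\big(\delta e^{k(2\rho-s)}(u+\delta)-2\delta\big)^+.
\]
Then $\Psi=1$ for $s\le\rho$ and $\Psi=0$ for $s\ge2\rho$. Where $0<\Psi<1$ we have
\[
\frac{\Psi_s^2}{8\Psi_u}=\gamma(u+\delta)(\Psi+2\delta)\le\gamma(u\Psi+5\delta).
\]
Lemma \ref{lem:test} with $w=\gamma(u\Psi+5\delta)\one_{[\rho,2\rho)}(s)$ therefore gives $\alpha\int_Kh_W\,dm\le5\gamma\delta\,m(Z)$. By \eqref{eq:res} we have $h\le h_W+\gamma G_\alpha(\one_Zh)$. Integrate this over $K$ and use the symmetry of $G_\alpha$.
\end{proof}

\begin{theorem}\label{th:escape}
Suppose $V\le C_0e^v$ for some constant $C_0$ and suppose $T(R)\to\infty$ as $R\to\infty$. Then for quasi-every $x$,
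\begin{equation}\label{eq:escape}
\liminf_{R\to\infty}\frac{\tau_R}{T(R)}\ge1\qquad\PP^x\text{-almost surely}.
\end{equation}
If $v$ is unbounded then there is a model with $V\le e^v$ in which equality holds $\PP^0$-almost surely. If $v$ is bounded then, for quasi-every $x$, we have $\tau_R/R^2\to\infty$ almost surely.
\end{theorem}

\begin{proof}
The probability that either almost sure bound fails is an excessive function of $x$. If it vanishes almost everywhere then it vanishes quasi-everywhere \cite[Section 4.1]{FOT}. So we fix $K:=\{r\le a\}$ and consider almost every $x\in K$. Constants $C$ below do not depend on $n$ or $j$.

Suppose first that $v$ is bounded, so that $m(M)<\infty$. Lemma \ref{lem:shell} with $R=2\rho=2^n$, $\alpha=4^{-n}$ and $\delta=1$ gives, for large $n$,
\[
\int_K\E^x\big[\exp(-4^{-n}\tau_{2^n})\big]\,dm(x)\le C\,m\{2^{n-1}\le r<2^n\}.
\]
This is summable, so $\tau_R/R^2\to\infty$. As $T(R)\le2R^2$, inequality \eqref{eq:escape} follows. From now on $v$ is unbounded.

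\emph{Step 1: choice of scales.} Fix $0<\epsilon<\frac12$. For large $n$ define $R_n$ by $T(R_n)=T_n:=(1+\epsilon)^n$. Let $2\beta_n$ be the minimum of $v(s)/s$ on $(0,R_n]$ and $s_n$ the largest point at which it is attained. Then $b_{R_n}=\beta_n$ on $[0,s_n)$, so
\begin{equation}\label{eq:yn}
y_n:=\beta_n^2T_n\ge\beta_ns_n=\tfrac12v(s_n)\ge\tfrac12.
\end{equation}
The sequence $\beta_n$ is non-increasing, and for $n<n'$ either $s_{n'}=s_n$ or $s_{n'}>R_n$. Set $\alpha_n:=\epsilon\beta_n^2$, let $h_n(x):=\E^x[\exp(-\alpha_n\tau_{R_n})]$ and define
\[
P_n:=\int_K\PP^x\{\tau_{R_n}\le(1-2\epsilon)T_n\}\,dm(x)\le e^{\epsilon(1-2\epsilon)y_n}\int_Kh_n\,dm.
\]
It suffices to show that $\sum P_n<\infty$. Indeed, the Borel--Cantelli lemma then bounds the lower limit in \eqref{eq:escape} below by $(1-2\epsilon)/(1+\epsilon)$.

We will use Proposition \ref{prop:key} with $U=U_{R_n}$ and $\alpha=\alpha_n$. Since $b_{R_n}\ge\beta_n$ we have $\Phi\ge\alpha_n/\sigma\ge(1-\epsilon)\alpha_n/b_{R_n}$, and so
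\begin{equation}\label{eq:Sn}
S(s)\ge\epsilon(1-\epsilon)(y_n-\beta_ns).
\end{equation}
Taking $B=K$ in the proposition and using H\"older's inequality, we obtain $P_n\le Ce^{-\epsilon^2y_n}$. If $\inf\beta_n>0$ then $y_n$ grows geometrically and we are done. So assume that $\rho_n:=1/\beta_n\to\infty$.

\emph{Step 2: localization.} We have $s_n=\rho_nv(s_n)/2\to\infty$. Discarding finitely many $n$, we may therefore assume $a\le\rho_n$ and $2\rho_n<s_n$. Set
\[
Z_n:=\{\rho_n\le r<2\rho_n\},\qquad\omega_n:=\sup_{s_n\le s\le R_n}e^{-v(s)}\,m\{\rho_n\le r<s\}\le C_0.
\]
The exponent $q:=q(2\rho_n)$ depends only on $\epsilon$. Let $p>1$ be its conjugate. We have $U_{R_n}(2\rho_n)=4$ and $\Sigma\subset[s_n,R_n]$. Hence Proposition \ref{prop:key}, at radius $2\rho_n$ and with $B=Z_n$, together with \eqref{eq:Sn} and \eqref{eq:yn}, gives
\[
\|h_n\|_{L^q(Z_n)}\le C\omega_n^{1/q}e^{-\epsilon(1-\epsilon)y_n},\qquad m(Z_n)\le\omega_ne^{2y_n}.
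\]
The maximal operator of a symmetric sub-Markovian semigroup is bounded on $L^p$ for $p>1$ \cite[Chapter III]{Stein}. Therefore $G:=\sup_n\alpha_nG_{\alpha_n}\one_K$ belongs to $L^p(M,m)$. Apply Lemma \ref{lem:shell} with $\delta=e^{-4y_n}$, noting that $\alpha_n\rho_n^2=\epsilon$. By the inequalities of H\"older and Young,
\[
P_n\le Cy_n^2\Big(\omega_ne^{-y_n}+\omega_n^{1/q}e^{-\epsilon^2y_n}\|G\|_{L^p(Z_n)}\Big)\le Ce^{-2cy_n}\Big(\omega_n+\int_{Z_n}G^p\,dm\Big),
\]
where $c:=\epsilon^2/4$.

\emph{Step 3: summation.} Since $T_n$ is geometric, for all $s>0$ and $0<\eta\le1$ we have
\begin{equation}\label{eq:geom}
\sum_{n:\,T_n/s^2\ge\eta}e^{-cT_n/s^2}\le C/\eta.
\end{equation}
On $Z_n$ we have $y_n\ge T_n/r^2\ge y_n/4\ge\frac18$. So $\sum_ne^{-2cy_n}\one_{Z_n}\le C$, and the terms involving $G$ have a finite sum.

For the remaining terms let $N_j:=\{n:j\le v(s_n)<j+1\}$, where $j\ge1$. By \eqref{eq:yn} we have $e^{-2cy_n}\le e^{-cj/2}e^{-cy_n}$ for $n\in N_j$. It is thus enough to prove that
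\begin{equation}\label{eq:group}
\sum_{n\in N_j}e^{-cy_n}\omega_n\le Cj.
\end{equation}
Consider first those $n\in N_j$ with $v(R_n)\ge j+1$. They all have the same $s_n$, because $s_{n'}>R_n$ would give $v(s_{n'})\ge j+1$. So they have the same $\beta_n$, their $y_n$ grow geometrically, and they contribute at most $C$. For the other $n\in N_j$ we use $\omega_n\le e^{-j}m\{\rho_n\le r<R_n\}$. The sets $\{r<R_n\}$ are nested, so their union over these $n$ has measure at most $C_0e^{j+1}$. The Cauchy--Schwarz inequality gives $T_n\ge2R_n^2/v(R_n)$. Hence on $\{\rho_n\le r<R_n\}$ we have $y_n\ge T_n/r^2\ge2/(j+1)$. By \eqref{eq:geom}, the sum over these $n$ of $e^{-cy_n}\one_{\{\rho_n\le r<R_n\}}$ is at most $Cj$. Integrating it proves \eqref{eq:group}, and with it \eqref{eq:escape}.

\emph{Step 4: the extremal model.} We construct $U\le v$ and a new sequence $R_n$, starting from $R_1:=1$ and $U(s):=s/2$ on $[0,1]$. Suppose $U$ is defined on $[0,R_n]$, with $U(R_n)<v(R_n)$. Choose $a_n>R_n+1$ with $v(a_n)>(n+1)v(R_n)$ and continue $U$ linearly so that $U(a_n)=v(R_n)$. Then choose $R_{n+1}>a_n$ with $T(R_{n+1})\ge n\int_0^{a_n}2\,ds/U'$, and set $U':=\frac n{n+1}U_{R_{n+1}}'$ on $[a_n,R_{n+1}]$. On this interval $U\le v(R_n)+\frac n{n+1}v<v$, so the construction can be continued. By \eqref{eq:modelmean},
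\[
\E^0[\tau_{R_{n+1}}]\le(1+2/n)\,T(R_{n+1}).
\]
By Fatou's lemma the lower limit in \eqref{eq:escape} has mean at most $1$. The origin has positive mass, so \eqref{eq:escape} holds for $x=0$. The lower limit therefore equals $1$ almost surely.
\end{proof}

\begin{corollary}\label{cor:HQ}
Suppose $V\le C_0e^v$ and suppose that $\phi(R):=\int_0^Rs\,ds/v(s)$ is unbounded. Then for each $\epsilon>0$ and quasi-every $x$, almost surely $r_t^*\le\phi^{-1}((1+\epsilon)t)$ for all large $t$.
\end{corollary}

\begin{proof}
It suffices to show that $\phi\le T$, which is Hardy's inequality with exponent $-1$. By the Cauchy--Schwarz inequality, $s^4/4\le U_R(s)\int_0^sz^2\,dz/U_R'(z)$. Hence
\[
\phi(R)\le\int_0^R\frac{s\,ds}{U_R(s)}\le\int_0^R\frac{z^2}{U_R'(z)}\int_z^\infty\frac{4\,ds}{s^3}\,dz=T(R).\qedhere
\]
\end{proof}

\paragraph*{Example 1.1}
Computing $T$, we obtain from Theorem \ref{th:escape} the following almost sure bounds as $t\to\infty$. In the first five rows the constant cannot be improved.
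\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
\text{volume, for large }s&\text{escape rate}\\\hline
V(s)\le Ce^{\lambda s^2/2},\ \lambda>0&\log r_t^*\le(1+o(1))\,\lambda t/2\\
V(s)\le Ce^{\beta s^p},\ 1\le p<2&(r_t^*)^{2-p}\le(1+o(1))\,p(2-p)\beta t/2\\
V(s)\le Ce^{\beta s^p},\ 0<p\le1&(r_t^*)^{2-p}\le(1+o(1))\,\beta t/2\\
V(s)\le Cs^N&(r_t^*)^2\le(1+o(1))\,\frac N4\,t\log t\\
V(s)\le C\log\log s&(r_t^*)^2\le(1+o(1))\,\frac12\,t\log\log\log t\\
V(s)\le C&(r_t^*)^2=o(t)
\end{array}
\]
The case $p=1$ and the polynomial case are counterparts for diffusions of results on graphs in \cite{Virag}. There the constant $(k+2)/4$ is given for spheres of weight $O(n^k)$. That estimate uses the weight of the terminal sphere only, whereas a volume bound with $N=k+1$ takes all the spheres into account.

\section{Sub-Riemannian and metric measure spaces}\label{sec:geo}

Now suppose that the intrinsic distance $d$ is complete and induces the topology, and let $r:=d(x_0,\cdot)$. We make the following local assumption:
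\begin{itemize}
\item[(\textbf{A})] The transition probabilities are absolutely continuous with respect to $m$. For each $x$ there are constants $C_x,Q>0$ such that, for all small $\rho>0$, we have $m(B_\rho(x))\ge\rho^Q/C_x$ and
\[
\operatorname*{ess\,sup}_{B_{\rho/2}(x)}f\le\frac{C_x}{m(B_\rho(x))}\int_{B_\rho(x)}f\,dm
\]
for every non-negative, weakly subharmonic function $f$ on $B_\rho(x)$.
\end{itemize}
For a suitable version of the process, (\textbf{A}) follows from local volume doubling and a local Poincar\'e inequality \cite{BM,Sturm95}. No uniformity in $x$ is needed. It therefore holds on every complete sub-Riemannian manifold with a bracket-generating distribution and a smooth positive measure \cite{NSW,Jerison}, and on every $\mathrm{RCD}^*(K,N)$ space \cite{Rajala}.

\subsection{Pointwise estimates}

\begin{theorem}\label{th:point}
Assume (\textbf{A}). Then the bounds of Theorems \ref{th:conc} and \ref{th:escape} hold for every $x\in M$. In particular \eqref{eq:gaussvol}, with $\lambda\ge0$, implies \eqref{eq:TT} for every $x$ and all $t>0$. If moreover
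\begin{equation}\label{eq:polyvol}
V(s)\le C_0(1+s)^\nu e^{\beta s+\lambda s^2/2}
\end{equation}
for all $s>0$, where $\nu,\beta,\lambda\ge0$, then for each $x$ and $t>0$ there is a constant $C$ such that
\[
\PP^x\{r_t^*\ge R\}\le CR^{(\nu+Q)/2}\exp\left(-\frac{\big((R-r(x)e^{\lambda t/2}-\ell(t))^+\big)^2}{2t\Lambda(t)}\right)
\]
for all $R\ge1$.
\end{theorem}

\begin{proof}
An excessive function which vanishes almost everywhere now vanishes everywhere. This deals with Theorem \ref{th:escape}. By \eqref{eq:weak}, $h$ is weakly subharmonic on $\{r<R\}$. By the Markov property, $h(x)\le\E^x[h(X_\epsilon)]+\PP^x\{\tau_R\le\epsilon\}$. Letting $\epsilon\downarrow0$ and using (\textbf{A}), we obtain
\begin{equation}\label{eq:mv}
h(x)\le\frac{C_x}{m(B_\rho(x))}\int_{B_\rho(x)}h\,dm
\end{equation}
for small $\rho$, all $\alpha>0$ and all $R>r(x)+\rho$. Combined with \eqref{eq:L1}, this gives Theorem \ref{th:conc} at $x$.

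For the last claim we may assume that $R$ is large. Apply Proposition \ref{prop:key} with $U(s)=\beta s+\lambda s^2/2$, $a=r(x)+1/R$ and $B=B_{1/R}(x)$. The supremum there is at most $CR^\nu\le C'R^{\nu+Q}m(B)$. Since $q(a)\ge2$, inequality \eqref{eq:mv} and H\"older's inequality give
\[
\PP^x\{r_t^*\ge R\}\le e^{\alpha t}h(x)\le CR^{(\nu+Q)/2}e^{\alpha t-S(a)},
\]
with $C$ independent of $\alpha$ and $R$. Formula \eqref{eq:Igauss}, with $R-a$ and $\beta+\lambda a$ in place of $R$ and $\beta$, shows that
\[
\sup_{\alpha>0}\big(S(a)-\alpha t\big)=\frac{\big((R-ae^{\lambda t/2}-\ell(t))^+\big)^2}{2t\Lambda(t)}.
\]
Replacing $a$ by $r(x)$ changes this by a bounded amount.
\end{proof}

\subsection{Riemannian foliations and $\mathrm{RCD}^*(K,N)$ spaces}

It remains to check that the settings of \cite{TT} are included. In the first, $M$ is complete and carries a totally geodesic Riemannian foliation with bracket-generating horizontal distribution $\mathcal H$, and $m$ is the Riemannian measure. As $\epsilon\downarrow0$, the Riemannian distances $r_\epsilon$ of the canonical variation increase to the sub-Riemannian distance $r$. The hypothesis of \cite{TT} is that $\frac12\Delta_{\mathcal H}r_\epsilon^2\le\nu_\epsilon+\lambda_\epsilon r_\epsilon^2$ off the cut locus, with $\nu_\epsilon\ge1$ and $(\nu_\epsilon,\lambda_\epsilon)\to(\nu,\lambda)$. The usual proof of the Bishop--Gromov inequality then applies.

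\begin{proposition}
Under this hypothesis, with $\lambda\ge0$, the function $V(s)s^{-\nu}e^{-\lambda s^2/2}$ is non-increasing. Consequently \eqref{eq:polyvol} holds with $\beta=0$, and at $x_0$ one can take $Q=\nu$.
\end{proposition}

\begin{proof}
The function $r_\epsilon^2$ is locally semiconcave and the cut locus has measure zero, so the assumed inequality holds in the sense of distributions. Letting $\epsilon\downarrow0$ gives \eqref{eq:lap} for $\Delta_{\mathcal H}$, in the same sense. Moreover $|\nabla_{\mathcal H}r|=1$ almost everywhere, since for a Lipschitz function the length of the horizontal gradient agrees almost everywhere with the local Lipschitz constant (see \cite[Section 11]{HK} and \cite[Theorem 6.1]{Cheeger}). Test \eqref{eq:lap} with the function of $r$ which equals $1$ on $[0,s]$, vanishes beyond $s+\eta$ and is linear in between. This gives
\[
\frac s\eta\big(V(s+\eta)-V(s)\big)\le\big(\nu+\lambda(s+\eta)^2\big)V(s+\eta).
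\]
So $V$ is locally Lipschitz on $(0,\infty)$, with $V'/V\le\nu/s+\lambda s$.
\end{proof}

In this setting Theorem \ref{th:point} gives $\PP^{x_0}\{r_t^*\ge R\}\le CR^\nu e^{-R^2/(2t\Lambda(t))}$. This is the order in $R$ obtained by optimizing the free parameter in the exit time estimate of \cite{TT}. The hypothesis is now much weaker. For example, \eqref{eq:polyvol} survives multiplication of $m$ by any bounded smooth positive density, although this can change the drift by an arbitrarily large amount. Also, sub-Riemannian balls lie inside the Riemannian balls of the same radius. So it is enough to verify \eqref{eq:gaussvol} for the balls of a single Riemannian extension of the metric, and no control of the limit $\epsilon\downarrow0$ is required.

On an $\mathrm{RCD}^*(K,N)$ space, the Bishop--Gromov inequality gives \eqref{eq:polyvol} with $\lambda=0$ for every $K$. Theorem \ref{th:point} thus gives the exponent $1/(2t)$, whereas \cite{TT} takes $\lambda=\frac12\sqrt{(N-1)K^-}$. In this special case the exponent $1/(2t)$ can also be deduced from \cite{KK} or from Takeda's inequality.

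\end{document}
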